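# A short proof of the apartment theorem for twisted buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sykes introduced twisted buildings and proved that suitable partial isometries extend to twisted apartments. We prove this directly from the axioms, in a stronger form that treats the two halves alike. The proof rests on one lemma: three chambers whose Weyl distances compose cannot have three different gates in a panel through one of them. It uses neither Tits's extension theorem nor the theory of twisted Bruhat orders. We also give a short proof of Sykes's second theorem, that an affine building and a façade form a twisted building.

## 1. Introduction

### Definitions

Let $(W,S)$ be a Coxeter system with length function $\ell$ and set of reflections $T$. Put $N(w)=\{t\in T:\ell(tw)<\ell(w)\}$, and write $+$ for symmetric difference of sets. To an initial section $A\subseteq T$ of a reflection order, Dyer [D] associates
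$$\ell_A(w)=\ell(w)-2|N(w^{-1})\cap A|,\qquad S_A=\{t\in T: N(t)+tAt+A=\{t\}\}.$$
With $W_A=\langle S_A\rangle$, the pair $(W_A,S_A)$ is a Coxeter system. We denote its length function by $\ell'$.

A *twisted building* of type $(W,S,A)$ [S, Definition 3.1] consists of a building $(X,\delta)$ of type $(W,S)$, a building $(X_A,\delta_A)$ of type $(W_A,S_A)$, and a map $\delta^*:(X\times X_A)\cup(X_A\times X)\to W$. For $x\in X$, $y\in X_A$, $w=\delta^*(x,y)$, $s\in S$ and $t\in S_A$, one requires:

- **(T1)** $\delta^*(y,x)=w^{-1}$.
- **(T2a)** If $\delta(x',x)=s$ and $\ell_A(sw)>\ell_A(w)$, then $\delta^*(x',y)=sw$.
- **(T2b)** If $\delta_A(y,y')=t$ and $\ell_A(wt)>\ell_A(w)$, then $\delta^*(x,y')=wt$.
- **(T3a)** Some $x'\in X$ has $\delta(x',x)=s$ and $\delta^*(x',y)=sw$.
- **(T3b)** Some $y'\in X_A$ has $\delta_A(y,y')=t$ and $\delta^*(x,y')=wt$.

The Weyl distance of an ordinary building satisfies the same conditions with the ordinary length function. In that case we call them (B2) and (B3) instead of (T2) and (T3).

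### The theorem and its known proof

The main result of [S] is the following.

**Theorem A** (Sykes [S, Theorem 3.25]). *Let $x_A\in X_A$, let $\emptyset\ne V\subseteq W$, and let $\phi:V\to X$ be an isometry with $\delta^*(\phi(v),x_A)=v^{-1}$ for all $v\in V$. Then there are isometries $\tilde\phi:W\to X$ and $\tilde\phi_A:W_A\to X_A$ such that*
$$\tilde\phi|_V=\phi,\qquad \tilde\phi_A(1)=x_A,\qquad \delta^*(\tilde\phi(w),\tilde\phi_A(v))=w^{-1}v\quad(w\in W,\ v\in W_A).$$
*For fixed $\tilde\phi$, the map $\tilde\phi_A$ is unique.*

The classical models are Tits's extension theorem for buildings ([Ron, Theorem 3.6], [AB, Theorem 5.73]) and the existence of twin apartments [AB, Proposition 5.179].

As far as I know, the only proof of Theorem A is Sykes's. It starts from Tits's theorem. A further use of Zorn's lemma and a convexity argument refine that theorem to one about common sections of a family of maps [S, Lemma 3.24]. The refinement is applied first to $X$ and then to $X_A$. To check its hypothesis for $X_A$, Sykes uses Dyer's description of twisted descents to identify two subsets of $W$ as roots, and then inducts along galleries inside a root.

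### What is new

Put $Z=X\sqcup X_A$, call $X$ and $X_A$ its *halves*, and write $\delta:Z\times Z\to W$ for all three of $\delta,\delta_A,\delta^*$. Let $M=W\sqcup W_A$, with halves $W$ and $W_A$. For $U\subseteq M$, an *isometry* $\phi:U\to Z$ is a map that respects the halves and satisfies $\delta(\phi(u),\phi(v))=u^{-1}v$. A *twisted apartment* is the image of an isometry $M\to Z$.

**Theorem B.** *If $U\subseteq M$ meets both halves, then every isometry $U\to Z$ extends to an isometry $M\to Z$.*

The existence statement in Theorem A is the case $U=V\sqcup\{1\}$. Section 2 proves both theorems, with three simplifications.

1. There is one extension step, valid in both halves. It replaces Tits's theorem, the refinement, and both applications of the refinement. Tits's theorem is itself a special case, with $A=\emptyset$ and $X_A$ a copy of $X$.
2. Roots, their connectedness, and Dyer's descent criterion are not needed.
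3. The only property of $\ell_A$ used is that $\ell_A(sw)\ne\ell_A(w)\ne\ell_A(wt)$ for $s\in S$ and $t\in S_A$. This is immediate from $\ell_A\equiv\ell\pmod 2$. The proof therefore works for every function $W\to\mathbb Z$ with this property, including the function $\ell_{A^c}=-\ell_A$ also allowed in [S].

Extending one chamber at a time is Tits's method. Lemmas 1 and 2 below are standard arguments that also occur in [S], and we prove them in full. The new step is Lemma 3. I claim no novelty for Theorem B in the classical cases $A=\emptyset$ and $A=T$.

Section 3 is independent of Section 2. It gives a short proof of the only other theorem of [S], on façades. The propositions of [S] on projections to residues of higher rank are neither used nor reproved here.

## 2. Proof of Theorems A and B

Besides the axioms, we use three elementary facts about buildings [AB, §5.1]:

- $\delta(b,a)=\delta(a,b)^{-1}$;
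- distinct chambers of an $s$-panel are at Weyl distance $s$;
- every reduced word for $\delta(a,b)$ is the type of a gallery from $a$ to $b$. We call such a gallery *minimal*.

Define a symmetric function $d:Z\times Z\to\mathbb Z$ by
$$d(a,b)=\begin{cases}\ell(\delta(a,b))&a,b\in X,\\ \ell'(\delta(a,b))&a,b\in X_A,\\ \ell_A(\delta(a,b))&a\in X,\ b\in X_A.\end{cases}$$
Thus $d(a,b)$ depends only on $\delta(a,b)$ and on the halves containing $a$ and $b$. Chambers, panels and galleries below may lie in either half.

**Lemma 1 (gates).** *Let $c\in Z$ and let $P$ be an $s$-panel. There is a chamber $g\in P$ such that $\delta(c,y)=\delta(c,g)s$ and $d(c,y)>d(c,g)$ for all $y\in P\setminus\{g\}$.*

*Proof.* By (B3) or (T3), there are $g,g'\in P$ with $\delta(c,g')=\delta(c,g)s$. By parity, $d(c,g)\ne d(c,g')$. Name them so that $d(c,g)<d(c,g')$, and apply (B2) or (T2). ∎

We call $g$ the *gate* of $c$ in $P$. It is the unique chamber of $P$ minimising $d(c,\cdot)$. For distinct $y,z\in P$, Lemma 1 gives
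$$\delta(c,z)=\begin{cases}\delta(c,y)s&\text{if the gate of }c\text{ is }y\text{ or }z,\\ \delta(c,y)&\text{otherwise.}\end{cases}\tag{1}$$

Call a triple $a,b,c\in Z$ *flat* if $\delta(a,b)\delta(b,c)\delta(c,a)=1$. This does not depend on the order of the three chambers. Every triple in the image of an isometry is flat.

**Lemma 2.** *Let $a=c_0,\dots,c_n=b$ be a minimal gallery of type $s_1\cdots s_n$, and let $a,b,c$ be flat. Then $\delta(c,c_k)=\delta(c,c_{k-1})s_k$ for $1\le k\le n$.*

*Proof.* By (1), the $k$-th step multiplies $\delta(c,\cdot)$ on the right by $s_k$ or by $1$. By flatness, the product of these factors is $\delta(a,b)=s_1\cdots s_n$. This word is reduced, so no factor is $1$. ∎

**Lemma 3 (three gates).** *Let $x,a,b$ be flat, let $P$ be an $s$-panel containing $x$, and let $p,q$ be the gates of $a,b$ in $P$. Then $x,p,q$ are not pairwise distinct.*

*Proof.* Suppose they are pairwise distinct.

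*Case 1: $a$ and $b$ lie in different halves.* One of them, say $a$, lies in the half containing $P$. By Lemma 1, a minimal gallery from $a$ to $p$ followed by $x$ is a minimal gallery from $a$ to $x$. Lemma 2 gives $\delta(b,x)=\delta(b,p)s$. By (1), $q\in\{x,p\}$, a contradiction.

*Case 2: $a$ and $b$ lie in the same half.* Take a minimal gallery $a=c_0,\dots,c_n=b$ of type $s_1\cdots s_n$, and put $w_k=\delta(x,c_k)$. By Lemma 2, $w_k=w_{k-1}s_k$.

Applying (1) to $x,p\in P$ and taking inverses gives $\delta(p,c_k)\in\{w_k,sw_k\}$, with $\delta(p,c_0)=sw_0$ and $\delta(p,c_n)=w_n$. So there is an index $i$ with
$$\delta(p,c_{i-1})=sw_{i-1},\qquad \delta(p,c_i)=w_i.$$
Let $g$ be the gate of $p$ in the panel containing $c_{i-1}$ and $c_i$. Since $(sw_{i-1})s_i=sw_i\ne w_i$, the second alternative of (1) holds: $g\notin\{c_{i-1},c_i\}$ and $sw_{i-1}=w_i$. By Lemma 1, $\delta(p,g)=w_is_i=w_{i-1}$. As $p$ and $x$ lie in the same half, we obtain
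$$sw_{i-1}=w_i\qquad\text{and}\qquad d(x,c_{i-1})=d(p,g)<d(p,c_i)=d(x,c_i).$$

The same argument for the reversed gallery, with $q$ in place of $p$, gives an index $j$ with
$$sw_{j-1}=w_j\qquad\text{and}\qquad d(x,c_{j-1})>d(x,c_j).$$
Thus $i\ne j$. Delete the $i$-th and $j$-th letters from $w_n=w_0s_1\cdots s_n$, the later one first. Each deletion multiplies the product on the left by $s$, so together they leave it unchanged. This contradicts the fact that $s_1\cdots s_n$ is reduced. ∎

**Proof of Theorem B.** By Zorn's lemma, we may assume that $\phi:U\to Z$ has no proper isometric extension. Suppose $U\ne M$. Since $U$ meets both halves, some half contains elements $v\in U$ and $vs\notin U$, where $s$ is a Coxeter generator of that half. Let $P$ be the $s$-panel containing $x=\phi(v)$.

By Lemma 3, at most one chamber of $P\setminus\{x\}$ is the gate of a chamber of $\phi(U)$. Let $z$ be that chamber if it exists, and any chamber of $P\setminus\{x\}$ otherwise. For each $u\in U$, the gate of $\phi(u)$ is $x$ or $z$. Hence (1) gives
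$$\delta(\phi(u),z)=\delta(\phi(u),x)s=u^{-1}vs.$$
So $vs\mapsto z$ extends $\phi$, a contradiction. ∎

**Proof of Theorem A.** For existence, apply Theorem B to $U=V\sqcup\{1\}$, sending $1\in W_A$ to $x_A$.

For uniqueness, let $v\in W_A$ and $t\in S_A$. Since $\ell_A(t)\ne\ell_A(1)$, one of the two elements $w\in\{v,vt\}\subseteq W$ satisfies $\ell_A(w^{-1}vt)<\ell_A(w^{-1}v)$. By Lemma 1, $\tilde\phi_A(vt)$ is then the gate of $\tilde\phi(w)$ in the $t$-panel containing $\tilde\phi_A(v)$. So $\tilde\phi$ and $\tilde\phi_A(v)$ determine $\tilde\phi_A(vt)$. As $\tilde\phi_A(1)=x_A$ and $S_A$ generates $W_A$, the map $\tilde\phi_A$ is unique. ∎

Theorem B also identifies the sets of chambers that meet both halves and lie in a twisted apartment. For a single building, the criterion and its deduction from the extension theorem are classical ([AB, Exercise 5.77], [AVM, Proposition 3.4]).

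**Corollary.** *A set $Q\subseteq Z$ meeting both halves lies in a twisted apartment if and only if all its triples are flat. In particular, any $x\in X$ and $x_A\in X_A$ lie in a common twisted apartment* [S, Corollary 3.26].

*Proof.* Flatness is clearly necessary. Conversely, fix $c\in Q\cap X_A$ and put $f(a)=\delta(c,a)$, regarded as an element of the half of $M$ corresponding to $a$. Flatness gives $\delta(a,b)=f(a)^{-1}f(b)$. So $f:Q\to M$ is injective and its inverse on $f(Q)$ is an isometry. Apply Theorem B. A triple with a repeated chamber is always flat, which gives the last assertion. ∎

## 3. The façade theorem

### Setting

We keep the conventions of [S, §4]. Let $X$ be an affine building of irreducible type $(W,S)$ in which any two chimney germs lie in a common apartment. The group $W$ acts on a Euclidean space $\mathbb E$, with fundamental alcove $\mathbf c$ and walls $H_{\alpha,k}=\{\langle\alpha,\cdot\rangle=k\}$ for $\alpha\in\Phi$, $k\in\mathbb Z$. Fix a set $J$ of simple roots of the finite root system $\Phi$, and define the following.

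- $F^v$ is the cone on which the roots in $J$ vanish and the other simple roots are negative.
- $W_F$ is generated by the reflections in the $H_{\alpha,k}$ with $\alpha\in\Phi_J$. Its chamber containing $\mathbf c$ is $D$, and $S_F$ is the set of reflections in the walls bounding $D$.
- $A$ is the set of reflections in the $H_{\alpha,-k}$ with $\alpha\in\Phi^+\setminus\Phi_J$ and $k\ge0$.

Let $F$ be a facet at infinity of the type of $F^v$. The *façade* $(X_F,\delta_F)$ is a building of type $(W_F,S_F)$ whose chambers are the germs of full chimneys of direction $F$. The *inner façade* $Y$ is the union of the apartments whose boundary contains $F$ and a fixed opposite facet. Identify one such apartment with $\mathbb E$, preserving types and matching $F^v$ with $F$. Let $\rho:X\to Y$ be the retraction centred at $F$.

We use three published facts about these objects, all of which are also inputs to the proof in [S].

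**(F1)** Keeping only the walls parallel to $F$ makes $Y$ a building of type $(W_F,S_F)$, with chambers $D_y$ for $y\in X_F$ and Weyl distance $\delta_F$. Each $D_y$ is a union of alcoves and contains a chimney with germ $y$. The charts $\psi:\mathbb E\to Y$ of this building that are compatible with the chosen identification preserve the types of $X$ and send $F^v$ to $F$. The map $j_y=\psi|_D$ is the same for all such charts with $\psi(D)=D_y$. See [Rou, §§2.1.7, 3.3.14, 3.3.17].

**(F2)** Any alcove $x\in X$ and any germ $y\in X_F$ lie in a common apartment $\Sigma'$ of $X$ [MNST, Proposition 3.15].

**(F3)** With $x,y,\Sigma'$ as in (F2), let $\Sigma$ be an apartment of $Y$ containing $\rho(x)$ and $D_y$. The type-preserving isomorphism $\Sigma'\to\Sigma$ fixing the germ $y$ sends $x$ to $\rho(x)$. This is the factorisation of the chimney retraction through $\rho$ [Rou, §3.3.18.4].

Sykes's map [S, Definition 4.4] is
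$$\delta^*(x,y)=\delta(\rho(x),j_y(\mathbf c)),\qquad\delta^*(y,x)=\delta^*(x,y)^{-1}.$$

**Theorem C** (Sykes [S, Theorem 4.9]). *$(X,X_F,\delta^*)$ is a twisted building of type $(W,S,A)$.*

The proof in [S] uses chimney orientations, a positive-folding argument from [MNST], and unpublished results of Dyer on cosets that are proved in an appendix. We replace all of these by the two limit formulas (2) and (4) below. Viewing a chimney retraction as a retraction from a distant alcove is a known idea [GHKR, §11.2], [HKM]. So is approximating twisted lengths along an infinite reduced word; see for example [P]. Formula (3) also appears in [S, Lemma 4.8].

### Proof of Theorem C

Choose $\lambda\in F^v$ in the coroot lattice, and let $\tau\in W$ be translation by $\lambda$. Then $\tau$ preserves $D$ and commutes with $W_F$.

**Lengths.** The set $N(\tau^n)$ consists of the reflections whose walls separate $\mathbf c$ from $\mathbf c+n\lambda$. These walls are the $H_{\alpha,-k}$ with $\alpha\in\Phi^+\setminus\Phi_J$ and $0\le k<n|\langle\alpha,\lambda\rangle|$. So the sets $N(\tau^n)$ increase to $A$. Since $\ell(w\tau^n)=|N(w^{-1})+N(\tau^n)|$, each $w\in W$ satisfies
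$$\ell(w\tau^n)=\ell_A(w)+\ell(\tau^n)\qquad\text{for large }n.\tag{2}$$

**Weyl distances.** For $y\in X_F$, put $y_n=j_y(\tau^n\mathbf c)$. Every chimney representing $y$ contains $y_n$ for large $n$.

Given $x\in X$, write $\rho(x)=j_p(u\mathbf c)$ with $p\in X_F$, $u\in W$ and $u\mathbf c\subseteq D$. Put $v=\delta_F(p,y)$. By (F1), some chart $\psi$ has $\psi(D)=D_p$ and $\psi(vD)=D_y$. Then $\rho(x)=\psi(u\mathbf c)$ and $y_n=\psi(v\tau^n\mathbf c)$, so $\delta(\rho(x),y_n)=u^{-1}v\tau^n$. For $n=0$, this says
$$\delta^*(x,y)=u^{-1}\delta_F(p,y),\tag{3}$$
where $u$ and $p$ depend only on $x$. For large $n$, the isomorphism in (F3) fixes $y_n$ and sends $x$ to $\rho(x)$. Hence
$$\delta(x,y_n)=\delta^*(x,y)\tau^n\qquad\text{for large }n.\tag{4}$$

**The axioms.** (T1) holds by definition. Put $w=\delta^*(x,y)=u^{-1}v$.

(T2a) Let $\delta(x',x)=s$ and $\ell_A(sw)>\ell_A(w)$. For large $n$, we have $\delta(x,y_n)=w\tau^n$ by (4) and $\ell(sw\tau^n)>\ell(w\tau^n)$ by (2). So (B2) gives $\delta(x',y_n)=sw\tau^n$, and (4) gives $\delta^*(x',y)=sw$.

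(T3a) Let $x'$ be the $s$-neighbour of $x$ in the apartment $\Sigma'$ of (F2). For large $n$ we have $y_n\in\Sigma'$, so $\delta(x',y_n)=s\,\delta(x,y_n)$. Apply (4).

(T2b) Let $\delta_F(y,y')=t\in S_F$ and $\ell_A(wt)>\ell_A(w)$. By (2), $\ell(u^{-1}vt\tau^n)>\ell(u^{-1}v\tau^n)$ for large $n$. So the wall of $vtv^{-1}$ does not separate $u\mathbf c\subseteq D$ from $v\tau^n\mathbf c\subseteq vD$. Therefore $vt$ is longer than $v$ in $(W_F,S_F)$. By (B2), $\delta_F(p,y')=vt$, and (3) gives $\delta^*(x,y')=wt$.

(T3b) This follows from (3) and (B3) in $X_F$.

**The type.** It remains to check that $A$ is an initial section and that $S_A=S_F$, as asserted in [S, Remark 4.1].

Scale each positive affine root to have value $1$ at a fixed interior point of $\mathbf c$. Order the scaled roots lexicographically by the values of their linear parts, first on $\lambda$ and then on a basis of $\mathbb E$. After scaling, positive combinations become convex combinations, so this is a reflection order. The roots with negative first value form an initial section, and their reflections are exactly $A$.

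For $t\in T$, we have $N(t\tau^n)=N(t)+tN(\tau^n)t$. So $N(t)+tAt+A$ consists of the reflections whose walls separate $\tau^n\mathbf c$ from $t\tau^n\mathbf c$ for all large $n$. If $t\notin W_F$, these include all the infinitely many walls parallel to the wall of $t$. If $t\in W_F$, then $t\tau^n\mathbf c=t\mathbf c+n\lambda$, and they are exactly the walls of $W_F$ separating $D$ from $tD$. Hence the set equals $\{t\}$ if and only if $t\in S_F$. ∎
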